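\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newcommand{\opt}{\overline{\textnormal{\sc opt}}}
\newcommand{\dwec}{\textnormal{\sc dwec}}
\newcommand{\rdw}{\rho_{\rm dwec}}
\newcommand{\rbp}{\rho_{\rm dbp}}
\newcommand{\cF}{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Bounding the Competitive Ratio of Dynamic Weighted Edge Coloring\\ (from Both Sides)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Routing in a multirate wide-sense nonblocking Clos network is a special case of
{\sc dynamic weighted edge coloring} (\dwec). Ngo, Rudra, Le and Nguyen gave a
$5.6355$-competitive algorithm for \dwec{} and stated a lower bound of $4$.
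We show that the best competitive ratio lies between $5.464$ and $5.575$.

The upper bound is attained by first fit with two palettes. It implies that
$5.575n+2$ middle crossbars make the symmetric Clos network multirate wide-sense
nonblocking. For the lower bound, we use Tucker's lemma to show that a lower bound
for {\sc dynamic bin packing} with finitely many item sizes holds for \dwec{} with
twice the ratio. We then design a new bin packing adversary and analyze it by
linear programming duality. The best ratio for {\sc dynamic bin packing}, previously
known to lie between $8/3$ and $2.7876\ldots$, is thereby placed between $2.732$ and $2.7874$.
\end{abstract}

\section{Introduction}

In a multirate Clos network, connections of different bandwidths come and go, and each
must be assigned a middle crossbar without moving the others. The basic question is how
many middle crossbars are needed when every outer crossbar has $n$ ports.
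Gao and Hwang \cite{GH} showed that $5.75n$ suffice, and Tsai, Wang and Hwang \cite{TWH}
showed that $3n-2$ are necessary in large networks. Ngo, Rudra, Le and Nguyen \cite{NRLN}
generalized the question to {\sc dynamic weighted edge coloring} (\dwec). They divided the
weights into five classes and sized one palette per class with a linear program. This gave
competitive ratio $5.6355$ and the bound $5.6355n+4$ for Clos networks.
They also stated a lower bound of $4$ for \dwec.

On a single pair of vertices, \dwec{} is {\sc dynamic bin packing}. For that problem
Coffman, Garey and Johnson \cite{CGJ} proved the upper bound $5/2+\ln(4/3)=2.78768\ldots$
and a lower bound of $2.5$, which Wong, Yung and Burcea \cite{WYB} raised to $8/3$;
see \cite{MMSW} for a recent account. When edges never depart, ratio $5$ is achievable by
a result of Correa and Goemans \cite{CG}, and less under a restriction on the number of
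neighbors \cite{San}. For the offline problem see Gajjala and Khan \cite{GK}.

This paper narrows the range for \dwec{} from $[4,\,5.6355]$ to $[5.464,\,5.575]$.
There are three contributions.
\begin{itemize}
\item First, we give an algorithm with ratio $5.575$, and hence a better bound for Clos
networks (Theorem~\ref{thm:upper} and Corollary~\ref{cor:clos}). The algorithm and the first half of its
analysis adapt those of \cite{CGJ} to graphs, and give $5+2\ln(4/3)=5.57536\ldots$.
That constant is a natural guess for the optimum. An argument about the order of arrivals
shows that it is not, and that the constant of \cite{CGJ} is not optimal for
{\sc dynamic bin packing} either.
\item Second, we show that passing from bins to graphs doubles every lower bound that uses
finitely many item sizes (Theorem~\ref{thm:double}).
\item Third, we prove such a lower bound of $2.732$ (Theorem~\ref{thm:adv}).
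\end{itemize}
We do not determine either ratio exactly. The lower bound for \dwec{} uses complete base
graphs, so it is not a lower bound for Clos networks.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:upper} proves the upper
bounds. Section~\ref{sec:double} contains the doubling theorem, and Section~\ref{sec:adv}
describes and analyzes the adversary.

\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$. All algorithms are deterministic.

\subsection{The \dwec{} problem}

\begin{defn}[\cite{NRLN}]
A simple {\em base graph} is given. At each step either a present edge departs, or a copy of a base edge
arrives with a weight in $(0,1]$ and must be colored for good. The {\em load} of a color at a vertex is the
total weight of the present edges of that color at the vertex, and it may never exceed $1$.
The {\em optimum} at a given time is the least number of colors in a valid coloring of the
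edges then present, and $\opt$ is its maximum so far.
An algorithm has {\em competitive ratio} $\rho$ if the number of colors it has ever used is always
at most $\rho\cdot\opt+\beta$, where $\beta$ depends on neither the input nor the base graph.
\end{defn}

Let $\rdw$ be the infimum of the ratios achievable on all base graphs, and let $\rbp$ be the infimum
for the base graph $K_2$. The latter case is {\sc dynamic bin packing}, and there we speak of
items, sizes and bins.

An edge is {\em heavy} if its weight exceeds $1/2$, and {\em light} otherwise. Let $W$ be the largest
total weight, and $\Delta$ the largest number of heavy edges, present at one vertex at any time
so far. Both are at most $\opt$.

\subsection{Multirate Clos networks}

The network $C(n,m,r)$ has $r$ input crossbars and $r$ output crossbars, each with $n$ external ports,
and $m$ middle crossbars, each linked once to every input and output crossbar. Ports and links have
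capacity $1$. A request names an input port, an output port, and a rate for which both ports have room.
The network is {\em multirate wide-sense nonblocking} (WSNB) if some algorithm serves every sequence
of requests and terminations without rerouting.

\subsection{Tucker's lemma}

We use the octahedral form of Tucker's lemma; see \cite{Mat,Zie}.

\begin{lmm}\label{lmm:tucker}
Let $\lambda$ assign a label in $\{\pm1,\dots,\pm(m-1)\}$ to each pair $(T,T')$ of disjoint subsets of $[m]$,
not both empty, so that $\lambda(T',T)=-\lambda(T,T')$. Then there are two such pairs with
$S\subseteq T$, $S'\subseteq T'$ and $\lambda(S,S')=-\lambda(T,T')$.
\end{lmm}

\section{Results on first fit and the Clos networks}\label{sec:upper}

The algorithm keeps one palette for heavy edges and one for light edges, each numbered $1,2,\dots$.
An arriving edge gets the least color of its palette that has room at both ends.

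\begin{thm}\label{thm:upper}
The algorithm uses fewer than $3.5748\,W+2.02$ light colors and at most $\max\{0,2\Delta-1\}$ heavy colors.
On $K_2$ the bounds are $1.7874\,W+2.02$ and $\Delta$. Hence $\rdw<5.575$ and $\rbp\le 2.7874$.
\end{thm}

An arriving heavy edge meets at most $2(\Delta-1)$ other heavy edges, and at most $\Delta-1$ on $K_2$.
This proves the claims on heavy colors, so we consider only light edges from now on.
Fix a time, and take $W$ at that time. When an edge arrives, the {\em joint load} of a color is the sum of its
loads at the two ends just before the arrival. The joint loads add up to less than $D=2W$.
On $K_2$ both ends carry the same edges, so we count only one end and put $D=W$.
The proofs below cover both cases.

\subsection{Bounding the weight of an edge by its color}

Define the increasing function
\[
g(x)=\begin{cases}1/(1-x)&0\le x\le 1/3,\\ \frac32+\ln\frac{4x}{1+x}&1/3\le x\le1/2,\end{cases}
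\qquad\text{and let}\quad \Gamma=g(1/2)=\tfrac32+\ln\tfrac43 .
\]
Let $\sigma$ be the inverse of $g$ on $[1,\Gamma]$, extended by $0$ to the left and by $1/2$ to the right.
For $0\le x\le 1/2$ put $\phi_x(y)=\max\{1-x,\,2\sigma(y)\}$. Then
\begin{equation}\label{eq:int}
\int_0^{g(x)}\phi_x(y)\,dy=1 .
\end{equation}
Indeed, for $x\le1/3$ the integrand is $1-x$ throughout. For $x\ge1/3$ it is $1-x$ up to
$y=g((1-x)/2)=2/(1+x)$ and $2\sigma(y)$ afterwards. The derivative of the left side in $x$ is then
$2xg'(x)-2/(1+x)=0$.

Since $\phi_x$ is non-decreasing with values in $[1/2,1]$, for every integer $c\ge2$ we also have
\begin{equation}\label{eq:sum}
\sum_{b=1}^{c-1}\phi_x\Big(\frac{b-2}D\Big)\ \ge\ D\int_{-2/D}^{(c-3)/D}\phi_x\ \ge\ D\int_0^{(c-2)/D}\phi_x .
\end{equation}

\begin{lmm}\label{lmm:size}
If an edge of weight $x$ gets color $c$, then $(c-2)/D<g(x)$. In particular $x\ge\sigma((c-2)/D)$.
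\end{lmm}
\begin{proof}
We induct on time, and may assume $c\ge2$. Each color $b<c$ has load greater than $1-x\ge1/2$ at one end,
so it has at least two edges there. By induction this load is at least $\phi_x((b-2)/D)$.
These loads add up to less than $D$. Now compare \eqref{eq:sum} with \eqref{eq:int}.
\end{proof}

\subsection{Using the order of arrivals}

Lemma~\ref{lmm:size} already gives ratio $2+2\Gamma=5+2\ln(4/3)$. It would be tight only if many colors held
exactly two edges of the least possible weight. However, such a pair takes up capacity without
blocking another small edge, and this forces later pairs at the same vertex to be heavier.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose an edge $uv$ gets color $c$. We show that $c<1.7874D+2.02$, and may assume $c-2>37D/25$.
Consider the moment of this arrival. Every color $b<c$ has load greater than $1/2$ at $u$ or $v$.
Choose such an end as the {\em owner} of $b$, and let $\ell_b$ be the load there.
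By Lemma~\ref{lmm:size}, $\ell_b\ge\phi_{1/2}((b-2)/D)$.

Let $Z$ be a set of $z=\lfloor 2D/25\rfloor$ colors $b$ with $7/5\le(b-2)/D\le37/25$. For $b\in Z$ put
\[
s_b=\sigma\Big(\frac{b-2}{D}\Big)=1-\frac D{b-2}\in\Big[\frac27,\frac{12}{37}\Big].
\]
Every edge of color $b$ weighs at least $s_b$, and $\phi_{1/2}((b-2)/D)=2s_b$.
We bound $E=\sum_{b\in Z}(\ell_b-2s_b)$ from below.
Call $b\in Z$ {\em tight} if its owner has exactly two edges of color $b$ and both weigh at most $1/3$.
Call these two edges tight as well. A color of $Z$ that is not tight contributes at least
$1/3-12/37=1/111$ to $E$.

Let $f$ be a tight edge of weight $x$ and color $b$. Its {\em surplus} is the sum of the joint loads at
the arrival of $f$, minus $(b-1)(1-x)$. Each color below $b$ contributes its joint load minus $1-x$,
each other color contributes its whole joint load, and all contributions are non-negative.
Since $(b-2)(1-x)+\mathrm{surplus}(f)\le D$, we get
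\begin{equation}\label{eq:surplus}
x-s_b\ \ge\ \frac{25}{37D}\,\mathrm{surplus}(f).
\end{equation}
Now let $a<b$ be tight colors with the same owner, and let $f$ be either tight edge of color $b$, of weight $x$.
\begin{itemize}
\item Suppose $f$ arrived after both tight edges of color $a$. Color $a$ had no room for $f$.
If it had no room at the owner, its load there exceeded $2/3$. It then had a third edge, so its load was at least
$6/7\ge(1-x)+1/7$. If it had no room at the other end, its joint load was at least $(1-x)+4/7$.
Either way, color $a$ contributes at least $1/7$ to the surplus of $f$.
\item Otherwise $f$ was present when the later tight edge of color $a$ arrived, and $f$ contributes
$x\ge 2/7$ to the surplus of that edge.
\end{itemize}
So each pair of tight colors with the same owner contributes at least $2/7$ to the total surplus, and nothing is
counted twice. If $p$ colors are tight, there are at least $(p^2-2p)/4$ such pairs. By \eqref{eq:surplus},
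\[
E\ \ge\ \frac{25}{518D}(p^2-2p)+\frac{z-p}{111}\ \ge\ \frac{25}{518D}(z^2-2z)\ \ge\ \frac{2D}{6475}-\frac4{259}.
\]
The middle step uses $\frac{25}{518D}\cdot 2z\le\frac2{259}<\frac1{111}$. The last uses $z^2-2z\ge(2D/25)^2-8D/25$.

By \eqref{eq:sum} we have $D>\sum_{b<c}\ell_b\ge E+D\int_0^{(c-2)/D}\phi_{1/2}$. Since $(c-2)/D<\Gamma$ and
$\phi_{1/2}\le1$, equation \eqref{eq:int} gives $E<\Gamma D-(c-2)$. Therefore
$c<(\Gamma-2/6475)D+2+4/259<1.7874D+2.02$.
\end{proof}

\begin{cor}\label{cor:clos}
If $m\ge5.575n+2$, then $C(n,m,r)$ is multirate WSNB for every $r$.
\end{cor}
\begin{proof}
As in \cite{NRLN}, view the outer crossbars as vertices, the requests as edges and the middle crossbars as colors.
A port carries total rate at most $1$, and hence at most one heavy request. Thus $W\le n$ and $\Delta\le n$,
and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Doubling lower bounds for dynamic bin packing}\label{sec:double}

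Fix a finite set $\Sigma\subset(0,1]$ of sizes. In the {\em $(N,M)$-game}, an adversary removes items and presents
items with sizes in $\Sigma$, and its opponent places each new item in a bin. The adversary must keep the optimum
at most $N$, and wins once $M$ bins are nonempty.

\begin{thm}\label{thm:double}
Suppose that, for arbitrarily large $N$, the adversary can win the $(N,M)$-game on $\Sigma$ with some $M\ge\rho N$.
Then $\rdw\ge2\rho$.
\end{thm}

The plan is to play the game at two vertices on disjoint sets of colors. The difficulty is that the algorithm
could let one of the two games advance while the other stalls. Tucker's lemma gives a division of the colors for which
this cannot happen.

\subsection{Extracting a family of states}

A {\em configuration} is a multiset of sizes from $\Sigma$, possibly empty, with sum at most $1$. A {\em state} assigns a
configuration to each color in $[m]$. A state $s$ {\em admits} $w\in\Sigma$ if its items together with $w$ can be
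packed in $n$ bins. We write $s+(w,c)$ for $s$ with $w$ added to color $c$.
The next lemma uses a pigeonhole argument over many stars, a device familiar from \cite{BMN,TWH}.

\begin{lmm}\label{lmm:family}
Suppose an algorithm uses at most $m$ colors on every complete base graph whenever $\opt\le n$.
Then there is a family $\cF$ of states, containing the empty state, such that
\begin{enumerate}
\item[(i)] $\cF$ is closed under removing items;
\item[(ii)] if $s,s'\in\cF$ both admit $w$, then $s+(w,c)\in\cF$ and $s'+(w,c)\in\cF$ for some color $c$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $Q$ be the number of states, and take the complete base graph on $(4Q)^Q$ vertices. Number the colors in order of
first use. We work in rounds. After round $j$ the present edges form disjoint stars, each packable in $n$ bins. We also have a
family $\cF_j$ of $j+1$ states, each of which is the state of at least $r_j=(4Q)^{Q-j}$ centers.
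Initially every vertex is a center and $\cF_0$ consists of the empty state.

If $\cF_j$ violates (i), remove the relevant edge from $r_j/2$ stars. This produces a new state.
If $\cF_j$ violates (ii) for $s,s',w$, take $r_j/4$ disjoint pairs of centers in states $s$ and $s'$, and join each pair by an edge
of weight $w$. In each pair, one center now has a state outside $\cF_j$. Turn the other center into a leaf by
removing its old edges. Some new state occurs at least $r_j/(4Q)$ times.
In both cases we add the new state to the family, and each old state keeps at least $r_j/2$ centers.

The optimum never exceeds $n$. Indeed, when two centers are joined, each has a valid coloring of its edges with $n$ colors,
and one coloring can be permuted to agree with the other on the shared edge.
As there are only $Q$ states, the process stops, and the last family satisfies (i) and (ii).
\end{proof}

\subsection{Dividing the colors}

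The labeling in the next proof follows Matou\v sek's proof of Kneser's conjecture \cite{Mat}.

\begin{lmm}\label{lmm:tie}
Let $\pi$ map the subsets of $[m]$ to $[L]$, with $\pi(S)\le\pi(T)$ whenever $S\subseteq T$. Then there are disjoint
$T,T'\subseteq[m]$ with $\pi(T)=\pi(T')$ and $|T|+|T'|\ge m-L$.
\end{lmm}
\begin{proof}
Suppose not. Then $m>L$. If $|T|+|T'|<m-L$, label $(T,T')$ by $\pm(|T|+|T'|)$, with sign $+$ exactly when $T$ contains the
least element of $T\cup T'$. Otherwise label it by $\pm(m-L-1+\max\{\pi(T),\pi(T')\})$, with sign $+$ exactly when
$\pi(T)>\pi(T')$. Lemma~\ref{lmm:tucker} gives $S\subseteq T$ and $S'\subseteq T'$ with opposite labels.
These labels are not of the first kind, since the two pairs would then be equal. So, up to symmetry, for some $i$ we have
$\pi(S)=i>\pi(S')$ and $\pi(T')=i>\pi(T)$. This contradicts $\pi(T)\ge\pi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
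Let $\nu$ be the number of configurations and $q$ the largest number of items in one. Both depend only on $\Sigma$.
Fix $N$ and $M$ as in the hypothesis. A {\em position} of the game is the multiset of configurations of the nonempty bins, and
there are finitely many positions. The {\em rank} of a position is the least number of further arrivals within which the adversary can force
a win. List the positions of finite rank as $P_1,\dots,P_L$, in order of non-increasing rank. The empty position is among them.

Consider an algorithm with ratio $\rho'$ and additive constant $\beta$. Take $k\ge L$, and put $n=k(N+3q\nu)$ and
$m=\lfloor\rho'n+\beta\rfloor$. Let $\cF$ be the family from Lemma~\ref{lmm:family}. For $T\subseteq[m]$, let $\pi(T)$ be the
largest $i$ such that some state in $\cF$ uses only colors in $T$ and its nonempty colors form exactly $k$ copies of $P_i$.
Lemma~\ref{lmm:tie} gives disjoint sets $T,T'$, missing at most $L$ colors, with $\pi(T)=\pi(T')=i$.

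Suppose $P_i$ has positive rank. Then the adversary can remove items to reach a position $P^-$ and present a size $w$
so that every placement lowers the rank. By (i), there are states $s,s'\in\cF$, on $T$ and $T'$ respectively, that each form $k$ copies of $P^-$.
Repeat the following step $2kq\nu+qL$ times. Take a color $c$ as in (ii), and add $w$ in color $c$ to $s'$ if $c\in T'$, and to $s$ otherwise.
Both states stay in $\cF$. Both admit $w$ at every step, because $kN+2kq\nu+qL\le n$.

At most $qL$ of the new items have a color outside $T\cup T'$. So one of the two sets, say $T$, receives at least $kq\nu$ of them.
These lie in at least $k\nu$ colors, and some $k$ of those colors started with the same configuration.
Keep one new item in each of these $k$ colors, and remove all other new items from $s$. The result is a state in $\cF$ on $T$
that forms $k$ copies of a position of lower rank. This contradicts $\pi(T)=i$.

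Hence $P_i$ has rank $0$, and $|T|,|T'|\ge kM$. Thus $\rho'k(N+3q\nu)+\beta\ge 2k\rho N$.
Letting first $k$ and then $N$ tend to infinity gives $\rho'\ge2\rho$.
\end{proof}

\section{Analyzing an adversary for dynamic bin packing}\label{sec:adv}

Put $\theta=\frac12\ln\frac32=0.20273\ldots$ and $\rho_0=2.55+0.9\,\theta=2.73245\ldots$.

\begin{thm}\label{thm:adv}
For every integer $K\ge10$ there is a finite set of sizes with which, for every integer $N\ge K^2$, an adversary can force
$(\rho_0-O(1/K))N$ nonempty bins while keeping the optimum at most $(1+O(1/K))N$. The implied constants are absolute.
\end{thm}

The adversary first opens bins with small items. It then presents items between $1/3$ and $1/2$ in increasing order,
making room for them by draining the earlier bins. Next it exchanges items for complementary ones, until each new bin
holds a single item although these items still pair up offline. Items of size $1$ finish the input.
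The use of slightly different sizes and their complements comes from \cite{WYB}.

\subsection{Setting up the sizes}

We write $X\lesssim Y$ for $X\le Y+O(N/K)$, and $X\approx Y$ if this holds in both directions.
The adversary stops if $3N$ bins are ever nonempty, so we assume there are always fewer.
Let $\gamma=1/(6K)$ and $\eta=\gamma/3$. We use the following items.
\begin{itemize}
\item {\em Grains} have size $\gamma$.
\item {\em Sixths} have sizes $a_1<\dots<a_K$ in $(\frac16+\eta,\frac16+2\eta)$. Five of them fit in a bin.
\item {\em Medium} items have sizes $x_1<\dots<x_{3K-1}$. These consist of $K$ {\em thirds} in $(\frac13,\frac13+\eta)$, the sizes
$w_l=\frac13+l\gamma$ for $1\le l<K$, and $K$ {\em halves} in $(\frac12-\eta,\frac12)$.
\item Fix $a_0\in(\frac16,a_1)$ and $x_0\in(\frac13,x_1)$. A {\em mate} of an item of size $a_j$ or $x_j$ has size
$1-a_{j-1}$ or $1-x_{j-1}$, respectively.
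\item The last items have size $1$.
\end{itemize}
Medium items and their mates are called {\em big}. To {\em present $t$ sixths} (or thirds, or halves) means to present
$\lfloor t/K\rfloor$ items of each of the $K$ sizes, in increasing order. Each size $a_j$ or $x_j$ will be used for only $O(N/K)$ items.
Given this, we have two packing facts.

\begin{lmm}\label{lmm:pack}
(a) The optimum is $\lesssim$ the larger of the total size and the optimum for the items other than grains.

(b) Any $t$ sixths, or any $t$ medium items, together with one mate for each, can be packed in $\lesssim t$ bins.
\end{lmm}
\begin{proof}
For (a), add the grains greedily. A new bin is opened only when all others have load above $1-\gamma$.
For (b), let $b=O(N/K)$ bound the number of items of one size, and sort the items increasingly. The mate of the $i$th item
fits with the $(i-b)$th item. At most $2b$ items are left over.
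\end{proof}

\subsection{Specifying the adversary}

Along with each stage we check that the optimum stays $\lesssim N$.

\paragraph{Stage 1: grains.}
Present $N/\gamma$ grains. Let $\kappa$ denote the load of a bin at this moment, so that $\sum\kappa=N$.
The bins with $\kappa>0$ are {\em marked}, and $A$ is their number. Each marked bin keeps one grain, its {\em marker}, to the end.
We assume $A<3N/2$; the other case is easier and is treated in Section~\ref{sec:dual}.

A {\em pile} is a set of $K$ grains. Besides its marker, a marked bin keeps $i$ piles, where $i=4$, $2$ or $0$ according as
$\kappa$ lies in $(\frac23,1]$, $(\frac13,\frac23]$ or $(0,\frac13]$. All other grains are removed.
Unmarked bins have $i=0$. Since $i/6\ge\kappa-1/3$,
\begin{equation}\label{eq:piles}
\textstyle\sum i/6\ \ge\ N-A/3\ \ge\ N/2 .
\end{equation}

\paragraph{Stage 2: sixths.}
Present $6N-\sum i$ sixths. There are at most $3N$ of them and the total size is $\lesssim N$, so the optimum is $\lesssim N$.
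The bins that are now nonempty are called {\em small}. The marker of an unmarked small bin is its first sixth.
Markers are never removed, except where Stage 5 empties a bin.

A {\em unit} is a pile or a sixth. A small bin with $t$ units has load greater than $t/6+\eta$, and at least $t/6+\gamma$ if it is marked.
Let $h$ be the number of units in a small bin at the end of this stage. Then $h\le5$ and $6N-K\le\sum h\le 6N$.
We sort the small bins into five types, and use the name of a type also for the number of its bins.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
type & $F$ & $R$ & $O_2$ & $O_1$ & $O_0$\\ \hline
definition & $h\ge4,\ i\ge2$ & $h\ge4,\ i=0$ & $h\in\{2,3\}$ & $h=1$ & $h=0$\\
$\kappa$ is at most & $1$ & $1/3$ & $2/3$ & $1/3$ & $1/3$
\end{tabular}
\end{center}
Types $F$ and $R$ are {\em closed}. The other three are {\em open}, and $O=O_0+O_1+O_2$.

\paragraph{Stage 3: medium items.}
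\begin{enumerate}
\item[(a)] By removing sixths, reduce each closed bin to four units and each $O_2$-bin to two units.
Let $e$ be the number of sixths left in a small bin. Present $3N-\frac12\sum(i+e)$ thirds.
\item[(b)] For $l=1,\dots,K-1$, remove a grain from each $F$-bin and present $\lfloor F\gamma/w_l\rfloor$ items of size $w_l$.
\item[(c)] Remove one more grain from each $F$-bin, and one unit from each $R$-bin and each $O_2$-bin.
Remove all medium items from the $O_0$-bins, and the second medium item, if any, from each $O_1$-bin.
Let $d\le O_1+2O_0$ be the number of medium items removed. Present $\frac13(R+O_2)+\frac23d$ halves.
\end{enumerate}
The total size is $\approx N$ after (a). In (b) and (c) we add no more than we remove, so it stays $\lesssim N$.

No medium item enters a closed bin. In (a) such a bin has load above $2/3$. In (b) its load is at least
$2/3+\gamma-l\gamma>1-w_l$. In (c) it has three units, hence load above $1/2+\eta$.

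After the removals in (c), an open bin never holds two big items in this stage. An $O_2$-bin had room for only one medium item in (a) and (b).
A unit and a medium item have total size above $1/2+\eta$, which leaves no room for a half.
In an $O_0$-bin, the marker and two halves have total size above $\gamma+1-2\eta>1$.

Let $2H$ be the number of medium items at the end of the stage. We have $\sum_l\gamma/(2w_l)=\theta+O(1/K)$ and
$\sum(i+e)=4F+4R+2O_2+O_1$. Therefore
\begin{align}
H&\approx\tfrac32N-\tfrac14\textstyle\sum(i+e)+\theta F+\tfrac16(R+O_2)-\tfrac16d\notag\\
&\ge\tfrac32N-(1-\theta)F-\tfrac56R-\tfrac13O_2-\tfrac5{12}O_1-\tfrac13O_0.\label{eq:H}
\end{align}

To bound the optimum, let $\Phi$ be half the number of big items plus a fifth of the number of sixths. Throughout (a) and (b),
\[
\Phi\ \lesssim\ \tfrac32N+\theta F-\textstyle\sum\big(\frac i4+\frac e{20}\big).
\]
In (c), removing a sixth or a medium item lowers $\Phi$ by more than the corresponding halves raise it.
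So (c) raises $\Phi$ by at most $1/6$ for each $O_2$-bin with $i=2$, and for such a bin $i/4-1/6=i/6$.
An $F$-bin has $(i,e)=(4,0)$ or $(2,2)$, and in both cases $i/4+e/20-\theta\ge i/6$.
Hence $\Phi\lesssim\frac32N-\sum i/6\le N$ by \eqref{eq:piles}. Packing medium items in pairs and sixths in fives, and applying
Lemma~\ref{lmm:pack}(a), shows that the optimum is $\lesssim N$.

\paragraph{Stage 4: separating the big items.}
A nonempty bin that is not small is {\em plain}. It holds one or two big items, and the first to arrive is a smallest one.
For $j=3K-1,\dots,1$ perform the following {\em step $j$}. From every plain bin that holds two items, the first of size $x_j$,
remove the second item. Then present one mate for each of these first items. There are two additional rules.
\begin{itemize}
\item If $x_j$ is one of the sizes $w_l$, begin the step by removing a grain from each $F$-bin.
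\item Just before the last $K$ steps, in which $x_j$ is a third, reduce each closed bin to two units, and each open bin to its marker and its
big item, if any. In these $K$ steps, a mate is {\em withheld} whenever the total size is already at least $N$.
\end{itemize}

A mate presented in step $j$ does not fit in a bin of load above $x_{j-1}$. So from step $j$ on, a plain bin whose first item has size $x_j$
holds that item alone. Two mates never share a bin. Hence every plain bin ends with exactly one item.

Closed bins receive nothing. Their load is above $1/2$ while $x_j$ is a half, above $w_l$ when $x_j=w_l$, and above $1/3+\eta$ in the last $K$ steps.
Open bins still hold at most one big item. Before the last $K$ steps this follows as in Stage 3. In those steps, a marker and a
big item have total size above $1/3+\gamma>x_{j-1}$.

The total size stays $\lesssim N$. An exchange in step $j$ adds a positive amount, which is at most $1-2x_{j-1}$. If $x_j$ is a half,
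this is at most $2\gamma$, and each plain bin causes at most one exchange. If $x_j=w_l$, there are at most $3F\gamma$ exchanges,
each adding less than $1/3$, and the removed grains pay for them. In the last $K$ steps the withholding rule applies.

Every mate belongs to the first item of a plain bin, and these first items are never removed. By Lemma~\ref{lmm:pack}(b),
\begin{equation}\label{eq:pair}
\text{the big items can be packed in $\lesssim$ half their number of bins.}
\end{equation}
This remains true if big items are later removed from small bins. Since $\Phi$ never exceeds its value at the end of Stage 3, the optimum stays $\lesssim N$.

Let $2H'$ be the number of big items at the end of the stage. If no mate was withheld, then $H'=H$.
Otherwise the total size is at least $N$ at the end of the step in which this happened, and hence at the end of every later step.
The big items have total size $\lesssim H'$ by \eqref{eq:pair}. So, with $U$ the number of unmarked open bins,
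\begin{equation}\label{eq:Hprime}
H'=H\qquad\text{or}\qquad H'\gtrsim N-\tfrac13(F+R)-\tfrac16U .
\end{equation}

\paragraph{Stage 5: mates for the sixths.}
An open bin with no big item is {\em vacant}. Let $V_m$ and $V_u$ count the marked and the unmarked vacant bins, and put $V=V_m+V_u$.
The number of plain bins is $2B$, where
\begin{equation}\label{eq:B}
B=H'-\tfrac12(O-V).
\end{equation}
Let $A_c$ count the marked closed bins and $A_o$ the marked open bins that are not vacant, so that $A=A_c+A_o+V_m$.
Reduce each marked closed bin to its marker and one unit.

An unmarked small bin that is not vacant is {\em active}. It holds its marker and one other item, which is a sixth or a big item.
Let $S$ be the number of active bins, and put
\[
Y=B+\tfrac15A_c+\tfrac12A_o+\tfrac15V_u,\qquad S'=\min\big\{S,\ \max\{0,\lfloor N-Y\rfloor\}\big\}.
\]
Empty all but $S'$ of the active bins. Then, for $j=K,\dots,1$, take the remaining active bins whose marker has size $a_j$, remove their other
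items, and present one mate for each of these markers.

Such a mate can enter only an empty bin or a vacant bin, since every other bin has load above $a_{j-1}$. No bin receives two of them.
For the offline packing, use \eqref{eq:pair} for the big items, put units five to a bin, and apply Lemma~\ref{lmm:pack}(b) to the markers that have mates.
An active bin accounts for at most one offline bin, both before and after its turn. So the optimum is $\lesssim Y+S'$, which is at most $N$ if $S'>0$.
If $S'=0$, nothing is presented.

\paragraph{Stage 6: items of size 1.}
Let $V'\le V$ be the number of mates that entered vacant bins in Stage 5. Keep only the markers, the items in the $2B$ plain bins, and the other
$S'-V'$ mates from Stage 5. These occupy $A+V_u+S'+2B+(S'-V')$ bins. They can be packed in $\lesssim X$ bins, where
$X=B+(S'-V')+\frac15(V'+V_u)$. Present $\max\{0,\lfloor N-X\rfloor\}$ items of size $1$, each of which needs an empty bin.
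The optimum stays $\lesssim N$, and the final number $M$ of nonempty bins satisfies
\begin{equation}\label{eq:M}
M\ \gtrsim\ N+A+B+S'+\tfrac45V_u-\tfrac15V .
\end{equation}

\subsection{Specifying dual-feasible solutions}\label{sec:dual}

The algorithm chooses how many small bins there are of each kind, subject to $\sum\kappa=N$ and $\sum h/6\approx N$.
Our lower bounds on $M$ are linear in these numbers. By weak duality, if every small bin has coefficient at least
$y_1\kappa+y_2h/6$, then the small bins together contribute $\gtrsim(y_1+y_2)N$.

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
If $S'=S$, then $A+S'+V_u=F+R+O$. In that case \eqref{eq:B} and \eqref{eq:M} give
\begin{equation}\label{eq:M2}
M\ \gtrsim\ N+H'+F+R+\tfrac12O ,
\end{equation}
because the remaining terms are $\frac12V-\frac15V_u-\frac15V\ge0$. We consider four cases.

{\bf Case 1.} $S'=S$ and $H'=H$. By \eqref{eq:H} and \eqref{eq:M2},
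\[
M\ \gtrsim\ \tfrac52N+\theta F+\tfrac16R+\tfrac16O_2+\tfrac1{12}O_1+\tfrac16O_0 .
\]
Taking the largest $\kappa$ and $h$ of each type, we obtain the dual program
\[
\begin{array}{rrcll}
\max& y_1+y_2\\
\text{s.t.}& y_1+\frac56y_2&\le&\theta&(F)\\[2pt]
&\frac13y_1+\frac56y_2&\le&\frac16&(R)\\[2pt]
&\frac23y_1+\frac12y_2&\le&\frac16&(O_2)\\[2pt]
&\frac13y_1+\frac16y_2&\le&\frac1{12}&(O_1)\\[2pt]
&\frac13y_1&\le&\frac16&(O_0)\\[2pt]
&y_1,\ y_2&\ge&0.
\end{array}
\]
Set $y_1=\frac32\theta-\frac14<0.055$ and $y_2=\frac3{10}-\frac35\theta<0.179$. Both are positive. The first two constraints hold with equality, and the
other three with room to spare. The objective value is $0.9\,\theta+0.05$, so $M\gtrsim\rho_0N$.

{\bf Case 2.} $S'=S$ and the second alternative of \eqref{eq:Hprime} holds. By \eqref{eq:M2},
\[
M\gtrsim2N+\tfrac23(F+R)+\tfrac12(O-U)+\tfrac13U .
\]
Take $y_1=1/9$ and $y_2=2/3$. Then $y_1\kappa+y_2h/6=(\kappa+h)/9$. This is at most $2/3$ for a closed bin, at most $11/27$ for a marked
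open bin, and at most $1/3$ for an unmarked open bin. Hence $M\gtrsim\frac{25}9N$.

{\bf Case 3.} $S'<S$. Then $S'\ge N-Y-1$, and \eqref{eq:M} gives
\[
M\gtrsim2N+\tfrac45A_c+\tfrac12A_o+\tfrac45V_m+\tfrac25V_u .
\]
Open bins have $\kappa\le2/3$, so $y_1=3/4$ and $y_2=0$ are feasible. Hence $M\gtrsim\frac{11}4N$.

{\bf Case 4.} $A\ge3N/2$, which we set aside in Stage 1. Keep only the markers, and regard every marked bin as having type $O_0$.
Replace Stages 2 and 3 by presenting $2N$ halves, and continue with Stage 4. Now $H'=H\approx N$, $S'=S=0$ and $O=A$.
So \eqref{eq:M2} gives $M\gtrsim\frac{11}4N$.

As $25/9$ and $11/4$ exceed $\rho_0$, the theorem follows.
\end{proof}

\subsection{Consequences}

\begin{cor}
The best competitive ratios for {\sc dynamic bin packing} and \dwec{} satisfy
\[
2.732<2.55+0.45\ln\tfrac32\ \le\ \rbp\ \le\ 2.7874,\qquad
5.464<5.1+0.9\ln\tfrac32\ \le\ \rdw\ <\ 5.575 .
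\]
\end{cor}
\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. For fixed $K$, Theorem~\ref{thm:adv} gives $\rbp\ge\rho_0-O(1/K)$.
Its set of sizes does not depend on $N$, so Theorem~\ref{thm:double} gives $\rdw\ge2\rho_0-O(1/K)$. Let $K$ tend to infinity.
\end{proof}

\begin{rmk}
In the proof of Lemma~\ref{lmm:family} the present edges always form a forest, but any two centers may have to be joined.
On a bipartite base graph the two sides could have different families of states, and the symmetry needed for Tucker's lemma would be lost.
We leave open whether the lower bound holds for bipartite base graphs or for Clos networks, and whether $\rdw=2\rbp$.
\end{rmk}

\end{document}
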